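\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{titlesec,hyperref}
\titleformat{\subsection}{\it}{\thesubsection.\enspace}{1pt}{}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Bes}{\dot B^{-d/2}_{2,\infty}}

\begin{document}
\title{A short proof of global existence and optimal $L^2$ decay for the compressible FENE dumbbell model}
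\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\hrule

\begin{abstract}
Z. Luo, W. Luo and Z. Yin proved that small $H^s$ perturbations of the equilibrium of the compressible FENE dumbbell model generate global strong solutions, and that these decay at the rate of the heat equation if the data also lie in $\Bes$. We give a short, self-contained proof of both theorems. The decay rate is reached in one step, for all $d\geq2$ at once: by Nash's inequality, the logarithm of a low-frequency bound cannot grow faster than a multiple of the square root of the energy decreases. No preliminary decay rate, iteration or Hardy inequality is used.
\end{abstract}

\tableofcontents

\section{Introduction}
The compressible finite extensible nonlinear elastic (FENE) dumbbell model \cite{Bird,Doi} couples a viscous barotropic fluid to a Fokker--Planck equation:
\begin{align}\label{eq0}
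\left\{
\begin{array}{l}
\varrho_t+\dv(\varrho u)=0,\\[1ex]
(\varrho u)_t+\dv(\varrho u\otimes u)-\dv\Sigma(u)+\nabla\varrho^\gamma=\dv\tau,\\[1ex]
\psi_t+u\cdot\nabla\psi=\dv_R[-\nabla u\,R\,\psi+\nabla_R\psi+\psi\nabla_R\cU],\\[1ex]
\tau=\int_B (R\otimes\nabla_R\cU)\,\psi\,dR,\\[1ex]
(\nabla_R\psi+\psi\nabla_R\cU)\cdot\nu=0\quad\text{on }\partial B.
\end{array}
\right.
\end{align}
The density $\varrho$ and the velocity $u$ are functions of $t\geq0$ and $x\in\R^d$. The function $\psi(t,x,\cdot)$ is the probability density of the polymer elongation $R$, which ranges over the unit ball $B\subset\R^d$ with outer normal $\nu$. The viscous stress and the spring potential are
$$\Sigma(u)=\mu(\nabla u+\nabla^Tu)+\mu'\dv u\,\mathrm{Id},\qquad \cU(R)=-k\log(1-|R|^2),$$
and we assume $\mu>0$, $2\mu+\mu'>0$, $\gamma\geq1$ and $k>0$.

The equilibrium is $(1,0,\psi_\infty)$ with $\psi_\infty=e^{-\cU}/\int_Be^{-\cU}dR$. Write $\varrho=1+\rho$ and $\psi=(1+g)\psi_\infty$, and set
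$$\nabla_R^*F=-\psi_\infty^{-1}\dv_R(\psi_\infty F),\qquad \tau(g)=\int_B(R\otimes\nabla_R\cU)\,g\,\psi_\infty\,dR.$$
The Cauchy problem for \eqref{eq0} becomes
\begin{align}\label{eq1}
\left\{
\begin{array}{l}
\rho_t+u\cdot\nabla\rho+(1+\rho)\dv u=0,\\[1ex]
u_t+u\cdot\nabla u+\gamma(1+\rho)^{\gamma-2}\nabla\rho=(1+\rho)^{-1}\dv\big(\Sigma(u)+\tau(g)\big),\\[1ex]
g_t+u\cdot\nabla g+\nabla_R^*\nabla_Rg=\nabla_R^*\big((1+g)\nabla u\,R\big),\\[1ex]
(\rho,u,g)|_{t=0}=(\rho_0,u_0,g_0).
\end{array}
\right.
\end{align}

{\bf Remark.} The boundary condition is imposed in the usual weak form, as in the energy identities of \cite{LLY}: $\nabla_R^*F$ is the functional $\phi\mapsto\int_BF\cdot\nabla_R\phi\,\psi_\infty dR$, with no condition on $\phi$ at $\partial B$. We have $\nabla_R^*(\nabla u\,R)=-\dv u+\nabla u\,R\cdot\nabla_R\cU$. The last term is misprinted with a minus sign in \cite[(1.2)]{LLY}. The sign used here is the one that follows from \eqref{eq0}, and it agrees with \cite{LMY}.

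For the incompressible model, N. Masmoudi obtained global strong solutions near equilibrium for every $k>0$ \cite{Mas08}, and later global weak solutions \cite{Mas13}. Decay near equilibrium for micro-macro models was studied by L. He and P. Zhang \cite{HZ}. In the co-rotation case, a first algebraic rate is due to M. Schonbek \cite{Sch09} and the sharp rate to W. Luo and Z. Yin \cite{LY1,LY2}.

\subsection{A short review of decay for the compressible Navier--Stokes (CNS) equations}
The small data theory begins with A. Matsumura and T. Nishida \cite{MN}. Dissipation of the density is recovered by adding to the energy a cross term between $u$ and $\nabla\rho$, a device put in general form by Y. Shizuta and S. Kawashima \cite{SK}. Decay then follows from spectral analysis, as in \cite{LZ}, or from the Fourier splitting method of \cite{Sch85}.

Another approach goes back to J. Nash \cite{Nash}: a uniform bound in a weak norm turns the energy inequality into a closed differential inequality. Y. Guo and Y. Wang \cite{GW} applied it to the CNS equations in $\R^3$ with the weak norm $\dot H^{-\sigma}$, $\sigma<\frac32$, treating $\sigma\leq\frac12$ and $\sigma>\frac12$ separately. The endpoint space $\Bes$ was brought in by V. Sohinger and R. Strain \cite{SS} and by J. Xu and S. Kawashima \cite{XK}. Z. Xin and J. Xu \cite{XX} carried out Nash's argument in critical spaces, where the global solution comes with $L^1$ bounds in time. The hard part of this approach is the uniform bound in the weak norm.

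\subsection{Main results}
N. Jiang, Y. Liu and T.-F. Zhang \cite{JLZ} constructed global solutions of a compressible model with $R\in\R^3$. The co-rotation version of \eqref{eq0} was treated in \cite{LLYco}. Our purpose is to give a simpler proof of the following two theorems of Luo, Luo and Yin. They were proved in \cite{LLY}, except for the case $d=2$ of Theorem \ref{th2}, which is the subject of \cite{LLY2}. With the notation of Section 2, let
\begin{align*}
E(t)&=\|\rho\|_{H^s}^2+\|u\|_{H^s}^2+\|g\|^2_{H^s(\cL^2)},\\
D(t)&=\|\nabla\rho\|^2_{H^{s-1}}+\mu\|\nabla u\|^2_{H^s}+(\mu+\mu')\|\dv u\|^2_{H^s}+\|\nabla_Rg\|^2_{H^s(\cL^2)}.
\end{align*}

\begin{theo}[Global well-posedness]\label{th1}
Let $d\geq2$ and $s>1+\frac d2$. There are $\epsilon_0>0$ and $C_0>1$ with the following property. If $(\rho_0,u_0,g_0)\in H^s\times H^s\times H^s(\cL^2)$ satisfies $\int_Bg_0\psi_\infty dR=0$, $1+g_0>0$ and $E(0)\leq\epsilon_0$, then \eqref{eq1} has a unique global strong solution. It satisfies $\int_Bg\psi_\infty dR=0$, $1+g>0$ and
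\begin{align}\label{bound}
\sup_{t\geq0}E(t)+\int_0^\infty D(t)\,dt\leq C_0E(0).
\end{align}
\end{theo}

\begin{theo}[Large time behaviour]\label{th2}
Let $d\geq2$. Suppose that the data in Theorem \ref{th1} also satisfy $\rho_0,u_0\in\Bes$ and $g_0\in\Bes(\cL^2)$. Then there is a constant $C$, depending on the data, such that for all $t\geq0$
\begin{align}
\|\rho\|_{H^s}+\|u\|_{H^s}&\leq C(1+t)^{-\frac d4},\label{dec1}\\
\|\nabla\rho\|_{H^{s-1}}+\|\nabla u\|_{H^{s-1}}+\|g\|_{H^s(\cL^2)}&\leq C(1+t)^{-\frac d4-\frac12}.\label{dec2}
\end{align}
\end{theo}

\begin{rema}
The Besov norm of the data may be arbitrarily large. As in \cite{LLY}, the theorem gives upper bounds, and ``optimal'' refers to the known sharp rate for the heat and CNS equations \cite{LZ}.
\end{rema}

The earlier proofs reach the rate by successive improvements. In \cite{LLY}, Fourier splitting gives $E\lesssim(1+t)^{-d/4+1/2}$, and an iteration gives $E\lesssim(1+t)^{-d/4}$. A further energy estimate for first derivatives and a refined Hardy inequality for $\tau$ then bound the solution in $\Bes$, and a last round of splitting gives $E\lesssim(1+t)^{-d/2}$. For $d=2$, the $L^2$ norm is shown in \cite{LLY2} to decay logarithmically, then like $t^{-1/4}$, $t^{-5/16}$ and finally $t^{-1/2}$. The later papers \cite{DLY1,DLY2,LMY} also pass through preliminary rates.

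We replace this chain by one observation. There is an energy $E_\eta\sim E$ with $E_\eta'\leq-cD$. The nonlinearity has $L^1$ norm $O(\sqrt{ED})$, so the $\Bes$ norm of the solution is controlled by a function $K$ with $K'=\sqrt{E_\eta D}$. Nash's inequality gives $E_\eta\lesssim K\sqrt D$ when $d\geq2$. Hence
$$\frac{K'}K\lesssim\frac{D}{\sqrt{E_\eta}}\lesssim-\big(\sqrt{E_\eta}\big)'.$$
So $K$ is bounded before any decay is known, and Nash's argument gives the final rate directly. We have not seen this step elsewhere. It builds on \cite{Nash,GW,XX}, and is related in spirit to L. Zhang's use of Gronwall's lemma for the planar Navier--Stokes equations \cite{Zhang}.

The rest of the proof uses standard tools, arranged to avoid repetition. One integration by parts controls $\tau$. One constant coefficient inequality, \eqref{basic}, gives the $L^2$ estimate, the estimate of all derivatives and the low-frequency estimate. We apply it to Galerkin approximations, so no separate local existence theorem is needed.

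Section 2 fixes the notation and collects the elementary inequalities. Theorem \ref{th1} is proved in Section 3 and Theorem \ref{th2} in Section 4.

\section{Preliminaries}
Throughout, $d\geq2$ and $s>1+\frac d2$. Unless stated otherwise, the constants $c,C>0$ and those implicit in $\lesssim$ and $\sim$ depend only on $d,s,k,\gamma,\mu,\mu'$.

Let $\cL^2=L^2(B;\psi_\infty dR)$, let $\cL^2_0$ be its subspace of functions with $\int_Bg\psi_\infty dR=0$, and put
$$\cV=\{g\in\cL_0^2:\nabla_Rg\in\cL^2\},\qquad \bH=\R^{1+d}\times\cL^2_0,\qquad \bV=\R^{1+d}\times\cV.$$
The first two lemmas are known; see \cite{Mas08} for the first, and \cite{BS} for integration by parts formulas like the second. We include their short proofs.

\begin{lemm}\label{poin}
For $g\in\cV$ we have $\|g\|_{\cL^2}\lesssim\|\nabla_Rg\|_{\cL^2}$.
\end{lemm}
\begin{proof}
Let $R_\theta=(1-\theta)R+\theta R'$. Since $\psi_\infty$ is radially decreasing, $\psi_\infty(R)\psi_\infty(R')\leq\psi_\infty(0)\psi_\infty(R_\theta)$ for $0\leq\theta\leq1$. As $g$ is absolutely continuous on almost every segment in $B$,
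\begin{align*}
2\|g\|^2_{\cL^2}&=\iint|g(R)-g(R')|^2\psi_\infty(R)\psi_\infty(R')\,dR\,dR'\\
&\leq4\psi_\infty(0)\int_0^1\!\!\iint\big(|\nabla_Rg|^2\psi_\infty\big)(R_\theta)\,dR\,dR'\,d\theta.
\end{align*}
Take $R_\theta$ as a new variable, in place of $R$ if $\theta\leq\frac12$ and of $R'$ otherwise. The Jacobian is at least $2^{-d}$, and the claim follows.
\end{proof}

From now on $\cV$ carries the norm $\|\nabla_Rg\|_{\cL^2}$. Thus $\bV\subset\bH\subset\bV'$ with dense inclusions, and $\|\nabla_R^*F\|_{\cV'}\leq\|F\|_{\cL^2}$.

\begin{lemm}\label{stress}
For $g\in\cV$ the integral defining $\tau(g)$ converges absolutely, and for every matrix $\kappa$
\begin{align}\label{tau}
\kappa:\tau(g)=\int_B\kappa R\cdot\nabla_Rg\,\psi_\infty\,dR.
\end{align}
In particular, $|\tau(g)|\leq\|\nabla_Rg\|_{\cL^2}$.
\end{lemm}
\begin{proof}
For $\delta>0$ the function $(\psi_\infty-\delta)_+$ is Lipschitz with compact support in $B$. Since $\nabla_R\psi_\infty=-\psi_\infty\nabla_R\cU$, every $f\in H^1_{\rm loc}(B)$ satisfies
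$$\int_{\{\psi_\infty>\delta\}}fR_i\,\partial_{R_j}\cU\,\psi_\infty\,dR=\int_B(\delta_{ij}f+R_i\partial_{R_j}f)(\psi_\infty-\delta)_+\,dR.$$
Here $\nabla_R\cU=2kR/(1-|R|^2)$, so $R_i\partial_{R_j}\cU$ is symmetric in $i,j$ and bounded in modulus by $R\cdot\nabla_R\cU$. Take the trace with $f=|g|$ and let $\delta\to0$. Monotone convergence shows that $|g|\,R\cdot\nabla_R\cU\,\psi_\infty$ is integrable. Now take $f=g$. Dominated convergence and $\int_Bg\psi_\infty dR=0$ give \eqref{tau}.
\end{proof}

We regard $Z=(\rho,u,g)$ as a function of $(t,x)$ with values in $\bH$, and write $Z_0$ for the data. For functions of $x$ with values in a Euclidean space, in $\cL^2$ or in $\bH$, the symbol $|\cdot|$ denotes the norm of the value and $\|\cdot\|$ the $L^2_x$ norm. Other target spaces are always displayed, as in $L^1(\bV')$. We write $(\cdot,\cdot)$ for the $L^2_x$ inner product and for the dualities that extend it. We use the Fourier multipliers
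$$J=(1-\Delta)^{1/2},\qquad M=(-\Delta)^{1/2}J^{s-1},\qquad \widehat{S_rh}=\mathbf 1_{\{|\xi|\leq r\}}\hat h,$$
and the norm $\|h\|_{H^\sigma}=\|J^\sigma h\|$. Note that $\|Mh\|=\|\nabla h\|_{H^{s-1}}$. Finally,
$$\|h\|_{\Bes}=\sup_{j\in\mathbb Z}2^{-jd/2}\|\dot\Delta_jh\|,$$
where $\dot\Delta_j$ is the usual dyadic block, with frequencies in $\{\frac342^j\leq|\xi|\leq\frac832^j\}$ \cite{BCD}.

\begin{lemm}\label{four}
Let $f$ be scalar and let $h$ take values in a Hilbert space.
\begin{itemize}
\item[(i)] If $\sigma>\frac d2$, then $\|h\|_{L^\infty}\lesssim\|\hat h\|_{L^1}\lesssim\|h\|_{H^\sigma}$ and $\|fh\|_{H^\sigma}\lesssim\|f\|_{H^\sigma}\|h\|_{H^\sigma}$, with constants depending on $\sigma$.
\item[(ii)] $\|h\|_{L^4}^2\lesssim\|h\|_{H^s}\|\nabla h\|$.
\item[(iii)] If $h\in L^2$ and $r>0$, then $\|S_rh\|\lesssim r^{d/2}\min\{\|h\|_{L^1},\|h\|_{\Bes}\}$.
\item[(iv)] If $u\in H^s$ and $h\in H^{s+1}$, then $|(M(u\cdot\nabla h),Mh)|\lesssim\|\nabla u\|_{H^{s-1}}\|\nabla h\|^2_{H^{s-1}}$.
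\end{itemize}
\end{lemm}
\begin{proof}
Write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. Part (i) follows from the Cauchy--Schwarz inequality, the bound $\langle\xi\rangle^\sigma\lesssim\langle\xi-\zeta\rangle^\sigma+\langle\zeta\rangle^\sigma$ and Young's convolution inequality.

For (ii), apply $\|f\|^2_{L^4}\lesssim\|f\|_{L^d}\|\nabla f\|$ to $f=|h|$ and use $H^s\subset L^2\cap L^\infty$. This is Ladyzhenskaya's inequality if $d=2$, and follows from those of H\"older and Sobolev if $d\geq3$.

For (iii), use $\|\hat h\|_{L^\infty}\lesssim\|h\|_{L^1}$ and $\|S_rh\|\leq\sum_{2^j\leq4r/3}\|\dot\Delta_jh\|$.

Part (iv) is an elementary commutator estimate of Kato--Ponce type \cite{KP}. The symbol of $M$ has gradient $O(\langle\xi\rangle^{s-1})$, so
$$|M(\xi)-M(\zeta)|\lesssim|\xi-\zeta|\big(\langle\xi-\zeta\rangle^{s-1}+\langle\zeta\rangle^{s-1}\big).$$
Young's inequality gives
$$\|M(u\cdot\nabla h)-u\cdot\nabla Mh\|\lesssim\|\nabla u\|_{H^{s-1}}\|\widehat{\nabla h}\|_{L^1}+\|\widehat{\nabla u}\|_{L^1}\|\nabla h\|_{H^{s-1}}.$$
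Also $(u\cdot\nabla Mh,Mh)=-\frac12((\dv u)Mh,Mh)$. Now apply (i) with $\sigma=s-1$.
\end{proof}

By Plancherel's theorem $\|\dv u\|\leq\|\nabla u\|$, and therefore
\begin{align}\label{visc}
\mu\|\nabla u\|^2+(\mu+\mu')\|\dv u\|^2\geq\min\{\mu,2\mu+\mu'\}\|\nabla u\|^2.
\end{align}
Together with Lemma \ref{poin} this gives
\begin{align}\label{D}
D\sim\|\nabla\rho\|_{H^{s-1}}^2+\|\nabla u\|_{H^s}^2+\|\nabla_Rg\|_{H^s}^2\gtrsim\|\nabla Z\|^2_{H^{s-1}}.
\end{align}

We quote two classical facts. The second is needed only for the strict inequality $1+g>0$.
\begin{itemize}
\item[(F1)] \cite[Chapter III, Lemma 1.2]{Temam} Let $V\subset H\subset V'$ be Hilbert spaces with dense continuous inclusions. If $f\in L^2(0,T;V)$ and $f_t\in L^2(0,T;V')$, then $f\in C([0,T];H)$ and $\frac d{dt}\|f\|_H^2=2\langle f_t,f\rangle$.
\item[(F2)] (H\"older continuity and Harnack's inequality \cite{AS}.) Let $\beta$ be a locally bounded vector field on $(0,\infty)\times B$. Let $\Psi\geq0$ be a weak solution of $\Psi_t=\dv_R(\nabla_R\Psi+\beta\Psi)$ that lies locally in $L^\infty_tL^2_R\cap L^2_tH^1_R$. Then $\Psi$ is continuous, and if it vanishes at a point $(t_0,R_0)$, it vanishes on $(0,t_0)\times B$.
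\end{itemize}

A \emph{global strong solution} is a function $Z$ such that, for each finite $T$, we have $Z\in L^\infty(0,T;H^s(\bH))$, $\int_0^TD\,dt<\infty$, $\inf_{[0,T]\times\R^d}(1+\rho)>0$, and \eqref{eq1} holds in $L^2(0,T;L^2(\bV'))$. By (F1), such a solution is continuous in $L^2$. It is therefore continuous in $H^\sigma$ for $\sigma<s$ and weakly continuous in $H^s$. Requiring $g\in\cL^2_0$ loses nothing, because the third equation, tested with the constant $1$, says that $\int_Bg\psi_\infty dR$ is transported by $u$.

\section{Global strong solutions with small data}
Put $a(\rho)=(1+\rho)^{-1}-1$ and $b(\rho)=\gamma-\gamma(1+\rho)^{\gamma-2}$. For $Z=(\rho,u,g)$ and $W=(w,v,h)$ define
\begin{align*}
\cA W&=\big(\dv v,\ \ \gamma\nabla w-\dv(\Sigma(v)+\tau(h)),\ \ \nabla_R^*(\nabla_Rh-\nabla v\,R)\big),\\
\cQ(Z)W&=\big(-\rho\dv v,\ \ a(\rho)\dv(\Sigma(v)+\tau(h))+b(\rho)\nabla w,\ \ \nabla_R^*(g\nabla v\,R)\big),\\
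\cN(Z)W&=\cQ(Z)W-u\cdot\nabla W.
\end{align*}
System \eqref{eq1} then reads $Z_t+\cA Z=\cN(Z)Z$. We have $\cN(0)=0$. As long as $\rho$ and $\tilde\rho$ stay in a fixed compact subset of $(-1,\infty)$, Lemma \ref{stress} gives the pointwise bound
\begin{align}\label{point}
\big|\big(\cN(Z)-\cN(\tilde Z)\big)W\big|_{\bV'}\lesssim|Z-\tilde Z|\,\Phi(W),\qquad \Phi(W)=|\nabla W|+|\nabla^2v|+|\nabla\nabla_Rh|,
\end{align}
with a constant depending on that subset. By \eqref{D} and the embedding $H^{s-1}\subset L^\infty$,
\begin{align}\label{Phi}
\|\Phi(Z)\|+\|\Phi(Z)\|_{L^\infty}\lesssim\sqrt D.
\end{align}

We begin with the linear estimate, using a cross term as in \cite{MN,SK}. Let $\cT=\cT_0+\eta\cT_1$, where
$$\cT_0W=(\gamma w,v,h),\qquad \cT_1W=J^{-2}(-\dv v,\nabla w,0).$$
These operators are bounded and symmetric on $L^2(\bH)$. Set
$$\cE(W)=(W,\cT W),\qquad \cD(W)=\|\nabla w\|^2_{H^{-1}}+\|\nabla v\|^2+\|\nabla_Rh\|^2.$$

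\begin{prop}\label{lin}
One can fix $\eta>0$ so that, for all $W\in H^2(\bV)$,
$$(\cA W,\cT_0W)\gtrsim\|\nabla v\|^2+\|\nabla_Rh\|^2,\qquad (\cA W,\cT W)\gtrsim\cD(W),\qquad \cE(W)\sim\|W\|^2.$$
\end{prop}
\begin{proof}
In $(\cA W,\cT_0W)$ the terms $\gamma(\dv v,w)$ and $\gamma(\nabla w,v)$ cancel. By \eqref{tau}, so do $(\tau(h),\nabla v)$ and $-(\nabla v\,R,\nabla_Rh)$. What remains is $\mu\|\nabla v\|^2+(\mu+\mu')\|\dv v\|^2+\|\nabla_Rh\|^2$, and \eqref{visc} gives the first claim. Next,
\begin{align*}
(\cA W,\cT_1W)&=\gamma\|\nabla w\|_{H^{-1}}^2-\|\dv v\|^2_{H^{-1}}-\big(J^{-1}\dv(\Sigma(v)+\tau(h)),J^{-1}\nabla w\big)\\
&\geq\frac\gamma2\|\nabla w\|_{H^{-1}}^2-C\big(\|\nabla v\|^2+\|\nabla_Rh\|^2\big).
\end{align*}
The other two claims follow for small $\eta$.
\end{proof}

We now set up the Friedrichs--Galerkin approximation. Fix $\epsilon\in(0,1]$, to be decreased below, so small that $E\leq\epsilon$ implies
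\begin{align}\label{ab}
|\rho|\leq\tfrac12,\qquad \|a(\rho)\|_{H^s}+\|b(\rho)\|_{H^s}\lesssim\|\rho\|_{H^s}.
\end{align}
The second bound follows by summing the power series of $a$ and $b$ in the algebra $H^s$.

Choose finite-dimensional spaces $\cV_1\subset\cV_2\subset\cdots$ whose union is dense in $\cV$. Let $X_n=S_nL^2(\R^d;\R^{1+d}\times\cV_n)$, and let $P_n$ be the orthogonal projection of $L^2(\bH)$ onto $X_n$. It commutes with $J$ and $S_r$. The approximate problem is to find $Z=Z^n$, with values in $X_n$, such that
\begin{align}\label{gal}
(Z_t+\cA Z,W)=(N,W)\quad\text{for all }W\in X_n,\qquad N=\cN(Z)Z,\qquad Z(0)=P_nZ_0.
\end{align}
On $X_n$ the norms of $L^2(\bH)$ and $H^{s+1}(\bV)$ are equivalent. By \eqref{point}, problem \eqref{gal} is thus an ordinary differential equation in $X_n$ whose vector field is Lipschitz on $\{E\leq\epsilon\}$. It has a unique $C^1$ solution for as long as $E<\epsilon$.

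Let $m$ be one of the multipliers $\mathrm{Id}$, $M$, $S_r$. Then $\cT m^2Z\in X_n$, so \eqref{gal} and Proposition \ref{lin} give
\begin{align}\label{basic}
\frac d{dt}\cE(mZ)+c\,\cD(mZ)\leq2\,(N,\cT m^2Z).
\end{align}
Define
$$E_1=\cE(MZ),\qquad D_1=\cD(MZ),\qquad E_\eta=\cE(Z)+E_1.$$
Since $1+M(\xi)^2\sim\langle\xi\rangle^{2s}$, it follows from \eqref{D} that
\begin{align}\label{equiv}
E_\eta\sim E,\qquad \cD(Z)+D_1\sim D,\qquad E_1\sim\|\nabla Z\|^2_{H^{s-1}}\lesssim\min\{E,D\}.
\end{align}

\begin{prop}\label{energy}
There is $\epsilon_0>0$ such that, if $\|Z_0\|_{H^s}^2\leq\epsilon_0$, then every $Z^n$ is global and satisfies $E\leq\epsilon$ and
\begin{align}
E_\eta'+cD&\leq0,\label{en}\\
E_1'+cD_1&\leq C\big(ED+E_1^{3/2}\big),\label{en1}
\end{align}
with constants independent of $n$.
\end{prop}
\begin{proof}
We work on an interval on which $E\leq\epsilon$. First take $m=\mathrm{Id}$. By \eqref{point}, \eqref{Phi} and Lemma \ref{four}(ii),
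\begin{align}\label{en0}
|(N,\cT Z)|&\lesssim\int_{\R^d}\Phi(Z)\,|Z|\,\big(|Z|+|\nabla_Rg|+|\cT_1Z|\big)\,dx\\
&\lesssim\sqrt D\,\big(\|Z\|_{L^4}^2+\|Z\|_{L^\infty}\sqrt D\big)\lesssim\sqrt E\,D.\notag
\end{align}

Next take $m=M$, and write $\cQ(Z)Z=Q=(Q_1,Q_2,Q_3)$. Then
\begin{align}\label{split}
(N,\cT M^2Z)=(Q,\cT_0M^2Z)+\eta(N,\cT_1M^2Z)-(M(u\cdot\nabla Z),\cT_0MZ).
\end{align}
The product rule in $H^s$ and $H^{s-1}$, Lemma \ref{stress} and \eqref{ab} give
$$\|Q_1\|_{H^s}+\|Q_2\|_{H^{s-1}}+\|Q_3\|_{H^s(\cV')}+\|u\cdot\nabla Z\|_{H^{s-1}}\lesssim\sqrt{ED}.$$
For the dual norms, note that $\|M^2f\|_{H^{1-s}}=\|\nabla Mf\|$ and $\|M^2f\|_{H^{-s}}=\|\nabla Mf\|_{H^{-1}}\leq\|Mf\|$. Moreover, $\cT_1$ gains one derivative and involves only the first two components. Hence
$$\|M^2\rho\|_{H^{-s}}+\|M^2u\|_{H^{1-s}}+\|M^2g\|_{H^{-s}(\cV)}+\|\cT_1M^2Z\|_{H^{1-s}}\lesssim\sqrt{D_1}.$$
The first two terms on the right of \eqref{split} are therefore $O(\sqrt{EDD_1})$. The third is $O(E_1^{3/2})$ by Lemma \ref{four}(iv). Now \eqref{basic} and Young's inequality give \eqref{en1}.

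Add \eqref{en1} to \eqref{basic} with $m=\mathrm{Id}$. By \eqref{en0} and \eqref{equiv} we get $E_\eta'+cD\leq C\sqrt E\,D$, which is \eqref{en} once $\epsilon$ is small. Integration gives a constant $C_0>1$ such that
\begin{align}\label{unif}
\sup_tE(t)+\int D\,dt\leq C_0\|P_nZ_0\|_{H^s}^2\leq C_0\|Z_0\|_{H^s}^2.
\end{align}
With $\epsilon_0=\epsilon/(2C_0)$, the energy $E$ never exceeds $\epsilon/2$. Thus $Z^n$ is global.
\end{proof}

\noindent{\bf The proof of Theorem \ref{th1}.}

\emph{Existence.} By \eqref{unif}, a subsequence of $Z^n$ converges weakly-$*$ in $L^\infty(0,\infty;H^s(\bH))$ to some $Z$, and the derivatives that appear in $D$ converge weakly in the corresponding $L^2$ spaces. Lower semicontinuity gives \eqref{bound}.

The first two components of \eqref{gal} show that $\|(\rho^n_t,u^n_t)\|^2_{H^{s-1}}$ is bounded by a multiple of the dissipation $D$ of $Z^n$. So $(\rho^n,u^n)$ is bounded in $C^{1/2}_tH^{s-1}\cap L^\infty_tH^s$. By interpolation it is equicontinuous in time with values in $H^\sigma$, for $1+\frac d2<\sigma<s$. By Sobolev embedding and the Arzel\`a--Ascoli theorem, we may assume that $\rho^n$, $u^n$ and $\nabla u^n$ converge boundedly and locally uniformly. In particular, $|\rho|\leq\frac12$.

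Each term of $\cN(Z^n)Z^n$ is the product of one of $\rho^n$, $a(\rho^n)$, $b(\rho^n)$, $u^n$, $\nabla u^n$ with a factor that is linear in $Z^n$ and converges weakly. Hence $\cN(Z^n)Z^n\rightharpoonup\cN(Z)Z$ and $\cA Z^n\rightharpoonup\cA Z$ in $L^2(0,T;L^2(\bV'))$ for every $T$. Test \eqref{gal} with $\chi(t)W$, where $\chi\in C^1_c([0,\infty))$ and $W\in X_\ell$, integrate by parts in time and let $n\to\infty$. Since $\bigcup_\ell X_\ell$ is dense in $L^2(\bV)$, we find that $Z$ is a global strong solution with $Z(0)=Z_0$.

\emph{Uniqueness.} Let $\tilde Z$ be another strong solution with the same data, not assumed small, and let $\tilde D$ be its dissipation. The difference $W=Z-\tilde Z=(w,v,h)$ solves
$$W_t+\cA W=\cN(Z)W+\big(\cN(Z)-\cN(\tilde Z)\big)\tilde Z.$$
We test with $\cT_0W$ and put $G^2=\|\nabla v\|^2+\|\nabla_Rh\|^2$. Integrating by parts and using $|Z|+|\nabla Z|\lesssim\sqrt\epsilon$, we obtain
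\begin{align*}
(\cN(Z)W,\cT_0W)&=\tfrac12(W\dv u,\cT_0W)-\gamma(\rho\dv v,w)-\big(\Sigma(v)+\tau(h),\nabla(a(\rho)v)\big)\\
&\quad-\big(w,\dv(b(\rho)v)\big)+(g\nabla v\,R,\nabla_Rh)\ \leq\ C\sqrt\epsilon\,\big(G^2+\|W\|^2\big).
\end{align*}
Here $C$ does not depend on $\tilde Z$. For small $\epsilon$, the term $C\sqrt\epsilon\,G^2$ is thus absorbed by $(\cA W,\cT_0W)\gtrsim G^2$. By \eqref{point} and \eqref{Phi}, the remaining term is at most $\tilde C\tilde D^{1/2}\|W\|(\|W\|+G)$ on $[0,T]$, with $\tilde C$ depending on $\tilde Z$ and $T$. Therefore (F1) and Young's inequality give
$$\frac d{dt}(W,\cT_0W)\leq\tilde C(1+\tilde D)\|W\|^2,$$
and $W=0$ by Gronwall's lemma.

\emph{Positivity.} The field $u$ is bounded, continuous and uniformly Lipschitz in $x$, so every point $(t,x)$ lies on a trajectory $X'=u(t,X)$ starting at time $0$. Put $f(t)=1+g(t,X(t))$ and $\kappa(t)=\nabla u(t,X(t))$. Then $\kappa$ is bounded, $f$ is continuous in $\cL^2$, and $f(0)\geq0$.

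By Sobolev embedding and the equation, $g\in L^2(0,T;C^1_b(\R^d;\cV))$ and $g_t\in L^2(0,T;C_b(\R^d;\cV'))$. The chain rule, justified by mollification in time, gives
$$\langle f_t,\phi\rangle+(\nabla_Rf,\nabla_R\phi)_{\cL^2}=(f\kappa R,\nabla_R\phi)_{\cL^2}\qquad\text{for all }\phi\in\cV\oplus\R.$$
For constant $\phi$ this just says that $\int_Bf\psi_\infty dR\equiv1$. Take $\phi=f_-=\min\{f,0\}$. The same mollification shows that $2\langle f_t,f_-\rangle=\frac d{dt}\|f_-\|^2_{\cL^2}$, so
$$\frac12\frac d{dt}\|f_-\|^2_{\cL^2}+\|\nabla_Rf_-\|_{\cL^2}^2\leq|\kappa|\,\|f_-\|_{\cL^2}\|\nabla_Rf_-\|_{\cL^2}.$$
Gronwall's lemma gives $f\geq0$. Now (F2) applies to $\Psi=f\psi_\infty$ with $\beta=\nabla_R\cU-\kappa R$. Since $\Psi$ has integral $1$ at every time, it has no zero in $(0,\infty)\times B$. Thus $1+g>0$. \hfill$\Box$

\section{The $L^2$ decay rate}
We prove \eqref{dec1} and \eqref{dec2} for the approximations $Z^n$, with constants independent of $n$. They then hold for the solution, for almost every $t$ by weak lower semicontinuity, and for every $t$ by weak continuity in $H^s$.

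So in this section $Z=Z^n$. The equation \eqref{gal} has unique solutions and $0$ is one of them, so we may assume that $E_\eta(t)>0$ for all $t$. Define
$$K(t)=\|Z_0\|_{\Bes}+\sqrt{E_\eta(0)}+\int_0^t\sqrt{E_\eta D}\,dt',\qquad K_0=\|Z_0\|_{\Bes}+\|Z_0\|_{H^s}.$$
By \eqref{en} and $E\leq1$,
\begin{align}\label{K}
E_\eta\leq K^2,\qquad \int_0^\infty ED\,dt\lesssim K(0)^2,\qquad K(0)\lesssim K_0.
\end{align}
The function $K$ controls the low frequencies.

\begin{prop}\label{low}
For all $r>0$ and $t\geq0$ we have $\|S_rZ(t)\|\lesssim r^{d/2}K(t)$.
\end{prop}
\begin{proof}
By \eqref{point} and \eqref{Phi}, $\|N\|_{L^1(\bV')}\lesssim\sqrt{ED}$. Lemma \ref{four}(iii) then gives
$$|(N,\cT S_r^2Z)|=|(S_rN,\cT S_rZ)|\lesssim r^{d/2}\sqrt{ED}\,\big(\|S_rZ\|+\|\nabla_RS_rg\|\big).$$
Use \eqref{basic} with $m=S_r$, and absorb $\|\nabla_RS_rg\|$ into $\cD(S_rZ)$ by Young's inequality. The function $y=r^{-d}\cE(S_rZ)$ then satisfies
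$$y'\leq C\sqrt{ED}\,\sqrt y+CED.$$
Also $y(0)\lesssim\|Z_0\|^2_{\Bes}$, by Lemma \ref{four}(iii) and $\|S_rP_nZ_0\|\leq\|S_rZ_0\|$. Integrate and use \eqref{K}. For $Y=\max_{[0,t]}y$ we get $Y\lesssim K(t)^2+K(t)\sqrt Y$, that is, $Y\lesssim K(t)^2$.
\end{proof}

The next proposition is the main step.

\begin{prop}\label{main}
For all $t\geq0$ we have $K(t)\lesssim K_0$ and $E(t)\lesssim K_0^2(1+t)^{-d/2}$.
\end{prop}
\begin{proof}
Let $0<r\leq1$. Since $\|Z-S_rZ\|\leq r^{-1}\|\nabla Z\|$, Proposition \ref{low} and \eqref{D} give a constant $C_1\geq1$ such that
$$E_\eta\leq C\big(\|S_rZ\|^2+r^{-2}\|\nabla Z\|^2_{H^{s-1}}\big)\leq C_1\big(r^dK^2+r^{-2}D\big).$$
Choose $r^d=E_\eta/(2C_1K^2)$, which is at most $1$ by \eqref{K}. We obtain Nash's inequality
\begin{align}\label{nash}
\Big(\frac{E_\eta}{K^2}\Big)^{2/d}\lesssim\frac D{E_\eta}.
\end{align}
As $E_\eta/K^2\leq1$ and $2/d\leq1$, the left side is at least $E_\eta/K^2$. Thus $E_\eta\lesssim K\sqrt D$, and by \eqref{en}
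$$(\log K)'=\frac{E_\eta}{K}\,\frac{\sqrt D}{\sqrt{E_\eta}}\lesssim\frac D{\sqrt{E_\eta}}\lesssim-\big(\sqrt{E_\eta}\big)'.$$
So $\log K+C\sqrt{E_\eta}$ is nonincreasing, and
$$K(t)\leq K(0)\exp\Big(C\sqrt{E_\eta(0)}\Big)\lesssim K_0.$$
Insert this bound in \eqref{nash} and use \eqref{en} again:
$$\big(E_\eta^{-2/d}\big)'\gtrsim E_\eta^{-1-2/d}D\gtrsim K_0^{-4/d}.$$
Since also $E_\eta(0)^{-2/d}\gtrsim K_0^{-4/d}$, integration gives $E_\eta(t)^{-2/d}\gtrsim K_0^{-4/d}(1+t)$.
\end{proof}

\noindent{\bf The proof of Theorem \ref{th2}.}

Proposition \ref{main} contains \eqref{dec1}. It remains to prove \eqref{dec2}, and constants may now depend on $K_0$.

Let $t\geq1$. By \eqref{en} and Proposition \ref{main}, $\int_{t/2}^tD\,dt'\lesssim E(t/2)\lesssim t^{-d/2}$. As $E_1\lesssim D$, there is a time $t_0\in[t/2,t]$ with $E_1(t_0)\lesssim t^{-d/2-1}$. Since $d\geq2$, we also have
$$\int_{t/2}^tED\,dt'\lesssim t^{-d}\leq t^{-\frac d2-1},\qquad \int_{t/2}^t\sqrt{E_1}\,dt'\lesssim t^{\frac12-\frac d4}\leq1.$$
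Gronwall's lemma, applied to \eqref{en1} on $[t_0,t]$, gives
$$E_1(t)\leq\Big(E_1(t_0)+C\int_{t/2}^tED\,dt'\Big)\exp\Big(C\int_{t/2}^t\sqrt{E_1}\,dt'\Big)\lesssim t^{-\frac d2-1}.$$
Since $E_1$ is bounded for $t\leq1$, we conclude that
\begin{align}\label{grad}
\|\nabla Z(t)\|^2_{H^{s-1}}\lesssim(1+t)^{-\frac d2-1}\qquad\text{for all }t\geq0.
\end{align}

Finally, test \eqref{gal} with $(0,0,g)$. By Lemma \ref{poin} and $\|g\|_{L^\infty(\cL^2)}\lesssim1$,
$$\frac12\frac d{dt}\|g\|^2+\|\nabla_Rg\|^2=\big((1+g)\nabla u\,R,\nabla_Rg\big)+\frac12(g\dv u,g)\lesssim\|\nabla u\|\,\|\nabla_Rg\|.$$
Hence $\frac d{dt}\|g\|^2+c\|g\|^2\leq C\|\nabla u\|^2$, and \eqref{grad} yields
$$\|g(t)\|^2\lesssim e^{-ct}+\int_0^te^{-c(t-t')}(1+t')^{-\frac d2-1}\,dt'\lesssim(1+t)^{-\frac d2-1}.$$
The last step uses $1+t\leq(1+t')(1+t-t')$. Together with \eqref{grad}, this proves \eqref{dec2}. \hfill$\Box$

\begin{rema}
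Propositions \ref{low} and \ref{main} also give $\sup_{t\geq0}\|Z(t)\|_{\Bes}\lesssim\|Z_0\|_{\Bes}+\|Z_0\|_{H^s}$. Thus this bound, and the constant in \eqref{dec1}, are linear in the norm of the data.
\end{rema}

\phantomsection
\addcontentsline{toc}{section}{\refname}
\end{document}
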